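\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ttt}{\mathbb{T}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{\bf Moderate deviations for the empirical spectral density of moving average processes: a short proof by independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the moderate deviation principle of Djellout, Guillin and Wu for the empirical spectral density of a moving average process. The integrated periodogram is a quadratic form in the innovations, and its matrix is close in Hilbert--Schmidt norm to a block diagonal matrix with identical blocks. This reduces the problem to a sum of i.i.d.\ variables. The hypotheses on the spectral density and on the speed are unchanged, and the logarithmic Sobolev inequality is weakened to Gaussian integrability. The same blocks give their theorem on non-linear functionals.
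\end{abstract}

\noindent{\bf AMS Subject Classification:} 60F10; 60G10; 62M15.\par\smallskip
\noindent{\bf Key Words:} moderate deviations; moving average processes; periodogram; Hanson--Wright inequality; Toeplitz matrices.

\section{Introduction}

Let $(\xi_j)_{j\in\zz}$ be centered i.i.d.\ real random variables with law $\mu$ and finite positive variance, and let $(a_j)_{j\in\zz}$ be a square summable real sequence. They define the moving average process
\begin{equation}\label{linear}
X_k=\sum_{j\in\zz}a_{j-k}\xi_j,\qquad k\in\zz,
\end{equation}
whose spectral density on the torus $\ttt=[-\pi,\pi)$ is the even function
$$f=\Var(\xi_0)|g|^2,\qquad g(\theta)=\sum_{j\in\zz}a_je^{ij\theta}.$$
The empirical counterpart of $f$ is the periodogram $\II_n$. We study its fluctuations
$$\LL_n=\frac{\sqrt n}{b_n}\big(\II_n-\ee\II_n\big),\qquad \II_n(\theta)=\frac1n\Big|\sum_{k=1}^nX_ke^{ik\theta}\Big|^2,$$
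where throughout the paper
$$b_n\to\infty,\qquad t_n:=b_n/\sqrt n\to0.$$

Central limit theorems for integrals of $\II_n$ were obtained by Avram \cite{Avr} for Gaussian processes and by Giraitis and Surgailis \cite{GiS} for moving averages. Deviations in the Gaussian case were studied by Bryc and Dembo \cite{BD} and by Bercu, Gamboa and Rouault \cite{BGR}. Djellout, Guillin and Wu \cite[Th.~2.3]{DGW} proved the moderate deviation principle (MDP) for $\LL_n$ in the weak topology of $L^p$, when $\mu$ satisfies a logarithmic Sobolev inequality (LSI).

Their proof, the only one we know of, first treats the autocovariances. It truncates $(a_j)$ and invokes Chen's MDP for $m$-dependent sequences. It then removes the truncation using the LSI, a Gaussian linearization, the limit theorem for traces of products of Toeplitz matrices, and an approximation lemma for rate functions. A separate exponential tightness estimate leads from the autocovariances to $\LL_n$.

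We compute the Laplace transform directly, for every test function $h$. Up to a factor $n$, the integral of $h\II_n$ is a quadratic form $\langle\xi,A_n\xi\rangle$. We compare $A_n$ with the matrix that repeats, along its diagonal, the $m\times m$ Toeplitz matrix of $fh$. Expanding a square shows that the two are close in Hilbert--Schmidt norm. The second form is a sum of i.i.d.\ variables, and the Hanson--Wright inequality, proved below in a few lines, controls the difference. Beyond elementary inequalities, this proof uses only Fej\'er's theorem and the G\"artner--Ellis theorem in its projective form. It needs no LSI, no limit theorem for dependent variables, no trace theorem and no tightness estimate.

Several ingredients are borrowed. The Hanson--Wright inequality comes from \cite{HW,RV}. We prove it by replacing one variable at a time, as Ziemann \cite{Zi} does; Sk\'orski \cite{Sk} also carries diagonal terms through this replacement. Passing to a Toeplitz form in the innovations is the idea of Bartlett's approximation, familiar from central limit theory \cite{BGK}. The two-sided use of H\"older's inequality in Lemma \ref{blocks} appears in \cite{DGW}, and Tsirelson \cite{Ts} uses it to compare a Gaussian moving average with independent pieces.

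Sections 2 and 3 state the results on the spectral density and on non-linear functionals. Section 4 contains the two estimates, and Section 5 the proofs. The main theorem does not depend on Sections 3 and 5.4.

\section{MDP for the empirical spectral density}

We write $\int u$ for $\frac1{2\pi}\int_\ttt u(\theta)\,d\theta$, and $L^r$, $\|\cdot\|_r$ refer to this normalized measure. Test functions are real. We put $\hat u(k)=\int e^{ik\theta}u$ and denote by $u_e$ the even part of $u$. By an MDP we mean a large deviation principle with speed $b_n^2$ and a good rate function. Let
$$\kappa_4=\frac{\ee\xi_0^4}{(\ee\xi_0^2)^2}-3.$$
Then $\kappa_4\ge-2$, with equality only when $\xi_0^2$ is constant. Our hypotheses are the following.

\begin{itemize}
\item[(H1)] $\ee e^{\delta|\xi_0|^2}<\infty$ for some $\delta>0$.
\item[(H2)] $f\in L^q$ with $2<q\le\infty$, and $p,p'$ are conjugate exponents such that
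$$\frac1q+\frac1{p'}<\frac12,\qquad t_n\,n^{1/q+1/p'}\to0.$$
\end{itemize}

We begin with the Laplace transform, from which the other statements follow.

\begin{thm}\label{laplace}
Assume {\rm(H1)} and {\rm(H2)}. For every $h\in L^{p'}$,
$$\lim_{n\to\infty}\frac1{b_n^2}\log\ee\exp\Big(b_n^2\int h\LL_n\Big)=\Lambda(h):=\int(fh_e)^2+\frac{\kappa_4}2\Big(\int fh_e\Big)^2.$$
\end{thm}

\begin{cor}\label{autocov}
Assume {\rm(H1)}, $f\in L^q$ with $2<q\le\infty$, and $t_nn^{1/q}\to0$. For each $l\ge0$, the vector
$$\Big(\frac1{b_n\sqrt n}\sum_{k=1}^n(X_kX_{k+j}-\ee X_kX_{k+j})\Big)_{0\le j\le l}$$
satisfies the MDP with rate function $z\mapsto\sup_{\lambda\in\rr^{l+1}}\{\langle\lambda,z\rangle-\Lambda(\sum_j\lambda_j\cos j\theta)\}$.
\end{cor}

Here is the main theorem. Let $U=\{f>0\}$ and $\rho=\int1_U$.

\begin{thm}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and $\kappa_4>-2$. Then $(\LL_n)$ satisfies the MDP on $(L^p,\sigma(L^p,L^{p'}))$. The rate function is
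\begin{equation}\label{rate}
I(\eta)=\int_U\frac{\eta^2}{4f^2}-\frac{\kappa_4}{2+\rho\kappa_4}\Big(\int_U\frac{\eta}{2f}\Big)^2
\end{equation}
if $\eta$ is even, vanishes a.e.\ outside $U$ and satisfies $\eta/f\in L^2(U)$. Otherwise $I(\eta)=+\infty$.
\end{thm}

\begin{rem}
The hypotheses of \cite[Th.~2.3]{DGW} are (H2) and the LSI: for some $\alpha>0$ and all smooth $u$,
\begin{equation}\label{lsi}
\ee_\mu(u^2\log u^2)-\ee_\mu(u^2)\log\ee_\mu(u^2)\le2\alpha\,\ee_\mu|\nabla u|^2.
\end{equation}
This implies (H1), see \cite{Led}. It also implies $\kappa_4>-2$: a law with exactly two points in its support violates \eqref{lsi} for a function equal to $0$ near one point and to $1$ near the other. So Theorem \ref{main} covers every case of their theorem, and it also allows discrete innovations. Likewise Corollary \ref{autocov} contains \cite[Th.~2.1]{DGW}.
\end{rem}

\begin{rem}
The formula printed in \cite{DGW} has integrals over $\ttt$ and the denominator $2+\kappa_4$. It is exactly \eqref{rate} when $f>0$ a.e. If $\rho<1$, it requires a value for $\eta/f$ outside $U$. The constant $\kappa_4(2+\rho\kappa_4)^{-1}\int_U\eta/f$ gives \eqref{rate}; the convention $0/0=0$ in general does not.
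\end{rem}

\section{MDP for non-linear functionals}

In this section the $\xi_j$ take values in $\rr^d$ and the $a_j$ in \eqref{linear} are real $d_1\times d$ matrices, still square summable. For $F:(\rr^{d_1})^{l+1}\to\rr^{d_2}$ put
$$Z_n(F)=\sum_{k=1}^n\big(F(X_k,\dots,X_{k+l})-\ee F(X_k,\dots,X_{k+l})\big).$$

\begin{thm}\label{nonlinear}
Assume that $\mu$ satisfies \eqref{lsi}, that $g$ is bounded on $\ttt$ and continuous at $0$, and that $F$ has a Lipschitz derivative. Then $\Sigma_F^2=\lim_n n^{-1}\mathrm{Cov}(Z_n(F))$ exists, and $Z_n(F)/(b_n\sqrt n)$ satisfies the MDP with rate function
$$I_F(z)=\sup_{\lambda\in\rr^{d_2}}\big\{\langle\lambda,z\rangle-\tfrac12\langle\lambda,\Sigma_F^2\lambda\rangle\big\}.$$
\end{thm}

\begin{rem}
This is \cite[Th.~3.1]{DGW}, where $g$ is assumed continuous on the whole torus.
\end{rem}

\section{A priori estimates}

In this section $\xi_0$ is real and $\ee\xi_0^2=1$. We write $\|A\|$ for the operator norm, $\langle A,B\rangle_\HS=\sum_{j,k}A_{jk}B_{jk}$ and $\|A\|_\HS^2=\langle A,A\rangle_\HS$. For a finite real symmetric matrix $A$, let $Q(A)=\langle\xi,A\xi\rangle-\tr A$. Expanding the square gives
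\begin{equation}\label{var}
\ee Q(A)^2=2\|A\|_\HS^2+\kappa_4\sum_jA_{jj}^2.
\end{equation}
For a symmetric Hilbert--Schmidt matrix indexed by $\zz$, we can therefore define $Q(A)$ as the $L^2$ limit over the restrictions of $A$ to $[-N,N]^2$.

\begin{lem}[Hanson--Wright]\label{hw}
Under {\rm(H1)} there are $c,C>0$, depending only on $\mu$, such that
$$\log\ee e^{Q(A)}\le C\|A\|_\HS^2\qquad\text{whenever }\|A\|\le c.$$
\end{lem}

\begin{proof}
By Fatou's lemma we may take $A$ finite. There is $\tau>0$ such that
\begin{equation}\label{one}
\log\ee e^{a(\xi_0^2-1)+y\xi_0}\le\tfrac\tau2(a^2+y^2),\qquad|a|\le\delta/2,\ y\in\rr.
\end{equation}
For $|y|\le1$ this is Taylor's formula, because the left side is smooth and vanishes at the origin together with its gradient. For $|y|>1$ it follows from $y\xi_0\le\delta\xi_0^2/2+y^2/(2\delta)$.

Take $c=\min(\delta/2,1/(8\tau))$. Let $\gamma_j$ be independent $N(0,\tau)$ variables, independent of $\xi$. Given the other variables, $Q(A)$ depends on $\xi_j$ through an expression $A_{jj}(\xi_j^2-1)+y\xi_j$. By \eqref{one}, we may replace this expression in the exponent by $y\gamma_j$ at the cost of a factor $e^{\tau A_{jj}^2/2}$. Doing so for each $j$ in turn gives
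$$\log\ee e^{Q(A)}-\frac\tau2\sum_jA_{jj}^2\le\log\ee e^{\langle\gamma,A^\circ\gamma\rangle}=-\frac12\sum_j\log(1-2\tau\lambda_j),$$
where $A^\circ$ is $A$ with its diagonal set to zero and the $\lambda_j$ are its eigenvalues. Here $|2\tau\lambda_j|\le4\tau\|A\|\le1/2$ and $\sum_j\lambda_j=0$. Since $-\log(1-x)\le x+x^2$ for $|x|\le1/2$, the right side is at most $2\tau^2\|A^\circ\|_\HS^2$.
\end{proof}

For real even $u\in L^1$, let $T_n(u)=(\hat u(k-l))_{1\le k,l\le n}$, a real symmetric matrix. Let $M_n=(a_{j-k})_{1\le k\le n,\,j\in\zz}$, so that $(X_1,\dots,X_n)=M_n\xi$ and $M_nM_n^*=T_n(f)$. For even $h$ put
$$A_n(h)=M_n^*T_n(h)M_n.$$
Given $m\ge1$, the \emph{blocks} are the $\lfloor n/m\rfloor$ intervals $\{1,\dots,m\}$, $\{m+1,\dots,2m\},\dots$ contained in $\{1,\dots,n\}$. For an $m\times m$ matrix $B$, let $B^{(n)}$ be the matrix indexed by $\zz$ that equals $B$ on $J\times J$ for each block $J$ and is zero elsewhere. Finally, $K_n=n^{-1}|\sum_{k=1}^ne^{ik\theta}|^2$ is the Fej\'er kernel. Fej\'er's theorem says that $K_n*u\to u$ in $L^s$ when $u\in L^s$ and $1\le s<\infty$.

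\begin{lem}\label{toep}
Assume {\rm(H2)} and let $h\in L^{p'}$ be even. Then
\begin{equation}\label{op}
\|A_n(h)\|\le n^{1/q+1/p'}\|f\|_q\|h\|_{p'},
\end{equation}
and for every $m\ge1$,
\begin{equation}\label{hs}
\limsup_{n\to\infty}\frac1n\big\|A_n(h)-T_m(fh)^{(n)}\big\|_\HS^2\le\eps_m:=\|fh\|_2^2-\frac1m\|T_m(fh)\|_\HS^2.
\end{equation}
Moreover $\eps_m\ge0$ and $\eps_m\to0$.
\end{lem}

\begin{proof}
By (H2), $fh\in L^2$. Parseval's identity gives $\eps_m=\sum_k\min(1,|k|/m)\,\widehat{fh}(k)^2$, which proves the last assertion.

\medskip
{\it Step 1. The operator norm.} For a unit vector $x\in\rr^n$ let $P=\sum_kx_ke^{ik\theta}$. Then $\langle x,T_n(u)x\rangle=\int u|P|^2$, with $\int|P|^2=1$ and $|P|^2\le n$. H\"older's inequality yields the bound $\|T_n(u)\|\le n^{1/r}\|u\|_r$ of \cite{BD}. As $\|A_n(h)\|\le\|T_n(f)\|\,\|T_n(h)\|$, we get \eqref{op}.

\medskip
{\it Step 2. The square term.} We show that
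\begin{equation}\label{square}
\limsup_{n\to\infty}\frac1n\|A_n(h)\|_\HS^2\le\|fh\|_2^2.
\end{equation}
For even $u\in L^2$, the coordinates of $T_n(u)x$ are $n$ of the Fourier coefficients of $uP$. Bessel's inequality thus gives $T_n(u)^2\le T_n(u^2)$ in the positive semidefinite order. Using first $\tr(D^2)\le\tr(DD^*)$ and then this inequality for $f$ and for $h$, we find
\begin{align*}
\|A_n(h)\|_\HS^2=\tr\big((T_n(f)T_n(h))^2\big)&\le\tr\big(T_n(f)^2T_n(h)^2\big)\\
&\le\tr\big(T_n(f^2)T_n(h^2)\big)=n\int(K_n*f^2)\,h^2.
\end{align*}
By (H2), the exponent $s$ conjugate to $p'/2$ is finite and $f^2\in L^s$. So Fej\'er's theorem gives \eqref{square}.

\medskip
{\it Step 3. The cross term.} We show that, for every fixed real $m\times m$ matrix $B$,
\begin{equation}\label{cross}
\frac1n\langle A_n(h),B^{(n)}\rangle_\HS\longrightarrow\frac1m\langle T_m(fh),B\rangle_\HS.
\end{equation}
Both sides are linear in $h$. By Cauchy--Schwarz, \eqref{square} and Parseval, the part $h1_{\{|h|>N\}}$ contributes to either side at most $m^{-1/2}\|B\|_\HS\|fh1_{\{|h|>N\}}\|_2+o(1)$ as $n\to\infty$. This bound is small for large $N$, so we may assume that $h$ is bounded.

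The entries of $A_n(h)$ are
$$A_n(h)_{jj'}=\int h\,\phi_j\overline{\phi_{j'}},\qquad\phi_j=\sum_{k=1}^na_{j-k}e^{ik\theta}.$$
We have $\|\phi_j\|_2\le\|g\|_2$ for all $j$, and
$$\|\phi_j-e^{ij\theta}\bar g\|_2^2=\sum_{k\notin[1,n]}a_{j-k}^2\le\sum_{|k|\ge\sqrt n}a_k^2\qquad\text{if }\sqrt n\le j\le n-\sqrt n.$$
Hence the entries are uniformly bounded, and $A_n(h)_{jj'}-\widehat{fh}(j-j')\to0$ uniformly for $j,j'$ in this range. All but $O(\sqrt n)$ blocks lie in the range, which proves \eqref{cross}.

Now take $B=T_m(fh)$ and expand the square in \eqref{hs}. By \eqref{square} and \eqref{cross}, the upper limit is at most $\|fh\|_2^2-\frac2m\|B\|_\HS^2+\frac1m\|B\|_\HS^2=\eps_m$.
\end{proof}

\section{Proofs}

The following lemma transfers the Laplace asymptotics from independent blocks to the original variable.

\begin{lem}\label{blocks}
Let $(Z_n)$ be real random variables. Suppose that for each $m\ge1$ we can write $Z_n=S_{n,m}+R_{n,m}$, where
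\begin{itemize}
\item[\rm(a)] $S_{n,m}$ is a sum of $\lfloor n/m\rfloor$ independent copies of a centered variable $Y_m$ whose Laplace transform is finite near $0$;
\item[\rm(b)] $\limsup_nb_n^{-2}\log\ee e^{\lambda t_nR_{n,m}}\le\lambda^2\delta_m$ for all $\lambda\in\rr$, where $\delta_m\to0$.
\end{itemize}
Then $v_m=\ee Y_m^2/m$ has a finite limit $v$, and $\Lambda_n:=b_n^{-2}\log\ee e^{t_nZ_n}\to v/2$.
\end{lem}

\begin{proof}
As $t\to0$, $\log\ee e^{tY_m}=\frac12t^2\ee Y_m^2+o(t^2)$. Hence $b_n^{-2}\log\ee e^{\lambda t_nS_{n,m}}\to\lambda^2v_m/2$. Let $r,s\in(1,\infty)$ be conjugate. H\"older's inequality, applied to the decompositions $Z_n=S_{n,m}+R_{n,m}$ and $S_{n,m}/r=Z_n/r-R_{n,m}/r$, gives
$$\limsup_n\Lambda_n\le r\,\frac{v_m}2+s\delta_m,\qquad\frac{v_m}2\le r\liminf_n\Lambda_n+s\delta_m.$$
In particular $\limsup_n\Lambda_n<\infty$. Letting $m\to\infty$ and then $r\downarrow1$, we obtain
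$$\limsup_n\Lambda_n\le\liminf_m\frac{v_m}2\le\limsup_m\frac{v_m}2\le\liminf_n\Lambda_n,$$
so all four are equal.
\end{proof}

\subsection{Proof of Theorem \ref{laplace}}

Rescaling $\xi_j$ and $a_j$, we may assume $\ee\xi_0^2=1$. Since $\LL_n$ is even, we may assume that $h$ is even. Then $n\int h\II_n=\langle M_n\xi,T_n(h)M_n\xi\rangle$. The series $M_n\xi$ converges in $L^2$, so
$$b_n^2\int h\LL_n=t_nQ(A_n(h)).$$
Put $B=T_m(fh)$ and apply Lemma \ref{blocks} to
$$Q(A_n(h))=Q(B^{(n)})+Q(A_n(h)-B^{(n)}).$$
Condition (a) holds with $Y_m=Q(B)$, by (H1). For fixed $m$ and $\lambda$, the operator norm of $\lambda t_n(A_n(h)-B^{(n)})$ tends to $0$ by \eqref{op} and (H2). Lemma \ref{hw} and \eqref{hs} therefore give (b) with $\delta_m=C\eps_m$. Finally, every diagonal entry of $B$ equals $\int fh$, so by \eqref{var},
$$\frac{\ee Y_m^2}m=2\big(\|fh\|_2^2-\eps_m\big)+\kappa_4\Big(\int fh\Big)^2\longrightarrow2\Lambda(h).$$
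This proves the theorem.\qed

\subsection{Proof of Corollary \ref{autocov}}

We have $n\int\cos(j\theta)\,\II_n=\sum_{k=1}^{n-j}X_kX_{k+j}$. Theorem \ref{laplace} with $p'=\infty$ and the G\"artner--Ellis theorem give the result for these shorter sums. The centered sum of the $j$ missing terms has a law that does not depend on $n>l$, and it has an exponential moment by Lemma \ref{hw}. For $\eps>0$, its absolute value thus exceeds $\eps b_n\sqrt n$ with probability $O(e^{-c'\eps b_n\sqrt n})$, where $c'>0$. Since $b_n\sqrt n\gg b_n^2$, the two vectors are exponentially equivalent and satisfy the same MDP \cite[Th.~4.2.13]{DZ}.\qed

\subsection{Proof of Theorem \ref{main}}

{\it Step 1. The MDP in the algebraic dual.} We use the following form of the G\"artner--Ellis theorem \cite[Th.~4.6.9 and Cor.~4.6.11]{DZ}. Let $W$ be a real vector space and $W'$ the space of all linear forms on $W$, with the topology of pointwise convergence. Let $\ell_n$ be random elements of $W'$. Suppose that $\Lambda(h)=\lim_nb_n^{-2}\log\ee e^{b_n^2\ell_n(h)}$ exists in $\rr$ for all $h\in W$ and is differentiable on each finite dimensional subspace. Then $(\ell_n)$ satisfies the MDP in $W'$ with good rate function
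$$\Lambda^*(\ell)=\sup_{h\in W}\{\ell(h)-\Lambda(h)\}.$$

By Theorem \ref{laplace}, this applies to $W=L^{p'}$ and $\ell_n(h)=\int h\LL_n$. The space $L^p$ is a subspace of $W'$ containing $\LL_n$, and its induced topology is $\sigma(L^p,L^{p'})$. It suffices to show that $\Lambda^*=+\infty$ outside $L^p$ and $\Lambda^*=I$ on $L^p$. Indeed, intersecting an open or closed subset of $W'$ with $L^p$ then changes neither its probability nor the infimum of $\Lambda^*$ over it, and the compact level sets lie in $L^p$.

\medskip
{\it Step 2. Computation of $\Lambda^*$.} Let $\mathcal H$ be the Hilbert space of even functions in $L^2$ that vanish outside $U$. The subspace $\{fh_e:h\in L^{p'}\}$ is dense in $\mathcal H$: if $u\in\mathcal H$ is orthogonal to it, the choice $h=\mathrm{sign}\,u$ gives $\int f|u|=0$.

Suppose that $\Lambda^*(\ell)<\infty$. Optimizing over the multiples of $h$ gives
$$\ell(h)^2\le4\Lambda^*(\ell)\Lambda(h)\le\mathrm{const}\cdot\|fh_e\|_2^2.$$
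By the Riesz representation theorem there is $u\in\mathcal H$ with $\ell(h)=\int ufh_e=\int ufh$. So $\ell$ is the function $\eta=fu$, which lies in $L^p$ because $1/q+1/2<1/p$.

Conversely, let $\eta=fu$ with $u\in\mathcal H$. By density,
$$\Lambda^*(\eta)=\sup_{v\in\mathcal H}\Big\{\int uv-\int v^2-\frac{\kappa_4}2\Big(\int v\Big)^2\Big\}.$$
This functional of $v$ is concave since $\kappa_4>-2$. Its derivative vanishes when $u=2v+\kappa_4(\int v)1_U$, that is, at
$$v=\frac12\Big(u-\frac{\kappa_4\int u}{2+\rho\kappa_4}\,1_U\Big).$$
Its value there is $\frac12\int uv$, which equals \eqref{rate}.\qed

\subsection{Proof of Theorem \ref{nonlinear}}

We use three standard consequences of \eqref{lsi}, see \cite{Led}. Every finite power of $\mu$ satisfies
\begin{itemize}
\item the inequality \eqref{lsi} itself, for locally Lipschitz functions;
\item the Poincar\'e inequality $\Var u\le\alpha\,\ee|\nabla u|^2$;
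\item the bound $\pp(|u-\ee u|>t)\le2e^{-t^2/(2\alpha)}$ for $1$-Lipschitz $u$.
\end{itemize}
The functions of $\xi$ below have the form $\Psi(D\xi)$, where $D$ has finitely many rows, all square summable, and $\Psi$ or $\nabla\Psi$ is Lipschitz. Setting $\xi_j=0$ for $|j|>N$ approximates $D\xi$ in $L^2$. By Fatou's lemma, the Poincar\'e bounds we use and the next lemma therefore reduce to finitely many variables.

The lemma takes the place of Lemma \ref{hw}. It is a second order concentration bound in the spirit of \cite{BCG,GoS}, and the entropy argument is that of Bobkov and G\"otze \cite{BG}.

\begin{lem}\label{second}
Assume \eqref{lsi}. There is $c>0$, depending only on $\mu$, with the following property. If $G(x)=\Psi(Dx)$, where $\nabla\Psi$ is Lipschitz and $\nabla G$ is $c$-Lipschitz on $\ell^2$, then
$$\log\ee e^{G(\xi)-\ee G(\xi)}\le\log2+2\alpha\,\ee|\nabla G(\xi)|^2.$$
\end{lem}

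\begin{proof}
We work with finitely many variables. The function $u=|\nabla G|$ is $c$-Lipschitz, so $\ee e^{2\alpha(u-\ee u)^2}\le2$ if $c$ is small. Hence
$$\beta:=\log\ee e^{\alpha u^2}\le\log2+2\alpha\,\ee u^2.$$
For small $c$, (H1) shows that $\psi(t)=\log\ee e^{t(G-\ee G)}$ is finite for $|t|\le2$. Let $\ee_t$ denote expectation under the density proportional to $e^{tG}$, whose relative entropy is $H=t\psi'(t)-\psi(t)$. The LSI for $e^{tG/2}$ and the variational formula for entropy give
$$H\le\tfrac12t^2\,\ee_t(\alpha u^2)\le\tfrac12t^2(H+\beta).$$
Thus $(\psi(t)/t)'=H/t^2\le\beta$ on $(0,1]$. Since $\psi(t)/t\to0$ as $t\to0$, we get $\psi(1)\le\beta$.
\end{proof}

{\it Step 1. The blocks.} The vector $(X_k,\dots,X_{k+l})$ is itself a moving average, with $g$ replaced by $(g,e^{i\theta}g,\dots,e^{il\theta}g)$. So we may take $l=0$. By polarization and the G\"artner--Ellis theorem, it is enough to show, for real valued $F$ and $Z_n=Z_n(F)$, that
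\begin{equation}\label{goal}
n^{-1}\Var Z_n\to v\quad\text{and}\quad b_n^{-2}\log\ee e^{t_nZ_n}\to v/2\quad\text{for some finite }v.
\end{equation}

Let $L$ be the Lipschitz constant of $\nabla F$, and let $\Phi(x_1,\dots,x_n)=\sum_kF(x_k)$. Put $M=(a_{j-k})_{1\le k\le n,\,j\in\zz}$. Let $\widetilde M$ keep only the entries for which $k$ and $j$ lie in the same block of length $m$, and let $\Delta=M-\widetilde M$. Parseval's identity gives $\|M\|\le\|g\|_\infty$. The same bound holds for $\widetilde M$, which is a direct sum of submatrices of $M$. Counting entries, we find
\begin{equation}\label{delta}
\lim_{n\to\infty}\frac1n\|\Delta\|_\HS^2=\sum_j\min(1,|j|/m)\|a_j\|_\HS^2\xrightarrow[m\to\infty]{}0.
\end{equation}
Set $G(x)=\Phi(Mx)-\Phi(\widetilde Mx)$, and let $S_{n,m}$ and $R_{n,m}$ be the centered versions of $\Phi(\widetilde M\xi)$ and $G(\xi)$. Since $F$ grows at most quadratically, condition (a) of Lemma \ref{blocks} holds.

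\medskip
{\it Step 2. The remainder.} We claim that
\begin{equation}\label{grad}
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1n\ee|\nabla G(\xi)|^2=0.
\end{equation}
Let $z=\ee\nabla F(X_0)$ and $\mathbf z=(z,\dots,z)=\ee\nabla\Phi(M\xi)$. Then
$$\nabla G(\xi)=\widetilde M^*\big(\nabla\Phi(M\xi)-\nabla\Phi(\widetilde M\xi)\big)+\Delta^*\big(\nabla\Phi(M\xi)-\mathbf z\big)+\Delta^*\mathbf z.$$
The first term has norm at most $L\|g\|_\infty|\Delta\xi|$. In the second, the coordinate associated with a column $w$ of $\Delta$ is a centered $L\|g\|_\infty|w|$-Lipschitz function of $\xi$. By the Poincar\'e inequality, each of these two terms has second moment at most $\alpha L^2\|g\|_\infty^2\|\Delta\|_\HS^2$, and \eqref{delta} applies.

For the third term, let $y$ be the sequence equal to $g(0)^{\mathsf T}z$ on $\{1,\dots,n\}$ and to zero elsewhere. By Parseval's identity,
$$\omega_n:=\frac1n|M^*\mathbf z-y|^2=\int K_n\,\big|(g-g(0))^{\mathsf T}z\big|^2.$$
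This tends to $0$, because $g$ is bounded and continuous at $0$. On each block, $\widetilde M^*\mathbf z-y$ is a translate of a restriction of the vector defining $\omega_m$, so its squared norm there is at most $m\omega_m$. Fewer than $m$ indices of $\{1,\dots,n\}$ lie outside the blocks. Hence $\limsup_nn^{-1}|\Delta^*\mathbf z|^2\le\omega_m$, and \eqref{grad} follows.

The gradient of $\lambda t_nG$ has Lipschitz constant at most $2|\lambda|t_nL\|g\|_\infty^2\to0$. Lemma \ref{second} and \eqref{grad} therefore give condition (b), and Lemma \ref{blocks} yields the second limit in \eqref{goal}, with $v=\lim_mv_m$. The first limit follows from the triangle inequality in $L^2$, since $n^{-1}\Var S_{n,m}\to v_m$ and $\Var R_{n,m}\le\alpha\,\ee|\nabla G(\xi)|^2$.\qed

\end{document}
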